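\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Pic}{\mathrm{Pic}}

\title{Regular foliations on Fano varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over the complex numbers, a regular foliation on a Fano manifold is a smooth fibration. We study the same question in characteristic $p$, where $p$-closedness was known for projective spaces and del Pezzo surfaces. We prove that on any bounded family of Fano varieties, and for all large $p$, every regular foliation of codimension $1$ is a smooth fibration over $\PP^1$. No bound on the degree of the foliation is assumed. On threefolds we treat foliations of every rank. We also show that for every $p$ there are Fano varieties with regular foliations that are not $p$-closed.
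\end{abstract}

\section*{Introduction}

\subsection*{Motivation and overview of the problem}

A conjecture of Touzet, recorded in \cite{druel}, predicts that regular foliations on rationally connected complex projective manifolds have algebraic leaves. Druel proved it for weak Fano manifolds: there every regular foliation is given by the fibers of a smooth morphism \cite[Theorem 1.1]{druel}. In codimension $1$, Druel, Pereira, Pym and Touzet showed that the foliation is a fibration over $\PP^1$ even if it is allowed singularities in codimension $3$, see \cite[Section 2]{dppt}.

In characteristic $p$ the counterpart of algebraic integrability is $p$-closedness. Fassarella, Mendson, dos Santos and Touzet \cite[Section 1.1]{fmst} formulate the expectation that regular foliations on rationally connected varieties are $p$-closed in most cases. They verify it for projective spaces and for del Pezzo surfaces, and they find exceptions on some Hirzebruch surfaces and weak del Pezzo surfaces. None of these exceptions is a Fano variety. Their work therefore leaves open whether regular foliations on Fano varieties of higher dimension are $p$-closed.

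For large $p$ one might try to deduce this from Druel's theorem by spreading out. That argument only reaches foliations whose degree is bounded independently of $p$, and in characteristic $p$ there are foliations whose degree grows with $p$. For example, for every $p$ and every $n\geq 3$ there is a foliation of codimension $1$ on $\PP^n$ with finitely many singular points and no invariant hypersurface \cite[Section 1.1]{fmst}. So the theorem of \cite{dppt} fails on $\PP^3$ in every positive characteristic. The reason is that Bott's vanishing theorem now gives congruences modulo $p$, and these carry no size restriction on a normal bundle whose degree is comparable to $p$. The problem is to control foliations of unbounded degree.

\subsection*{Main results}

By a \emph{family} we mean a smooth projective morphism $\XX\to S$ with geometrically connected fibers of dimension $n\geq2$, where $S$ is a scheme of finite type over $\ZZ$. Our main result is Theorem \ref{main}. It applies to varieties of Fano type, which include Fano, weak Fano and toric varieties.

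\begin{theorem*}
Let $\XX\to S$ be a family whose geometric fibers of characteristic $0$ are of Fano type. There is a number $p_0$ such that, on every geometric fiber of characteristic $p\geq p_0$, every regular foliation of codimension $1$ is given by a smooth morphism onto $\PP^1$. In particular it is $p$-closed.
\end{theorem*}

In dimension $3$ we obtain the result for all ranks, see Theorem \ref{threefolds}:

\begin{theorem*}
Let $\XX\to S$ be a family of threefolds whose geometric fibers of characteristic $0$ are weak Fano. There is a number $p_0$ such that, on every geometric fiber of characteristic $p\geq p_0$, every regular foliation is given by a smooth morphism.
\end{theorem*}

Without a restriction on $p$ the answer to the question is negative, in every characteristic and in every codimension. This is Theorem \ref{examples}:

\begin{theorem*}
For every prime $p$ and every $q\geq1$ there is a smooth toric Fano variety in characteristic $p$, of dimension $\max(2p,q)+q$, with a regular foliation of codimension $q$ that is not $p$-closed.
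\end{theorem*}

For flag varieties we classify the regular foliations of codimension $1$ in every characteristic, see Proposition \ref{flags}.

The first two steps in the proof of Theorem \ref{main} adapt the argument of \cite{dppt}, which combines rational curves, Bott's vanishing and the contraction theorem. The additional idea is to split the normal bundle into a bounded part and a part that tends to infinity with $p$. The congruences become equalities on the fibers of the contraction defined by the second part. That part is then eliminated by a top Chern class computed on a modification of the base of a contraction. The bound $p_0$ is not effective, and we do not settle the case of codimension at least $2$ in dimension at least $4$ for large $p$.

\section{Bott's vanishing modulo $p$}

In this section we fix the terminology and state the consequences of integrability that we need. Here $X$ is a smooth projective variety of dimension $n$ over an algebraically closed field $k$. We often write line bundles additively.

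\begin{definition}
A \emph{regular foliation} is a subbundle $\FF\subset T_X$, of rank different from $0$ and $n$, that is closed under the Lie bracket. Its \emph{normal bundle} is $N_\FF=T_X/\FF$, and its \emph{codimension} is the rank of $N_\FF$. If $k$ has characteristic $p>0$, we say that $\FF$ is \emph{$p$-closed} if $v^p$ is a section of $\FF$ for every local section $v$ of $\FF$.
\end{definition}

The relative tangent bundle of a smooth morphism is $p$-closed. A regular foliation of codimension $1$ is the kernel of a nowhere vanishing section $\omega\in H^0(X,\Omega^1_X\otimes N_\FF)$.

The next lemma goes back to Bott \cite{bott}; see \cite{fmst} for versions in positive characteristic. We use the \v{C}ech form of the argument, as in \cite{mmq}.

\begin{lemma}\label{bott}
Let $\FF$ be a regular foliation of codimension $q$ in characteristic $p>0$, and let $u:\PP^1\to X$ be a morphism.
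\begin{itemize}
\item[i)] If $u$ is tangent to $\FF$, then $p$ divides $\deg u^*N_\FF$.
\item[ii)] If $q=1$, then either $\deg u^*N_\FF\geq2$ or $p$ divides $\deg u^*N_\FF$. In particular $\deg u^*N_\FF\neq1$.
\item[iii)] If $q=1$, then $p$ divides $N_\FF^2\cdot D_1\cdots D_{n-2}$ for all divisors $D_1,\dots,D_{n-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose local generators $\varpi_\alpha$ of $\det N_\FF^\vee\subset\Omega^q_X$, with $\varpi_\alpha=g_{\alpha\beta}\varpi_\beta$. Since $\FF$ is an involutive subbundle, $dN_\FF^\vee\subset\Omega^1_X\wedge N_\FF^\vee$. Hence, on a fine enough cover, $d\varpi_\alpha=\eta_\alpha\wedge\varpi_\alpha$ for regular $1$-forms $\eta_\alpha$. On the overlaps,
\[
(\eta_\alpha-\eta_\beta-d\log g_{\alpha\beta})\wedge\varpi_\alpha=0,
\]
so the form in parentheses is a section of $N_\FF^\vee$. It follows that $c_1(N_\FF)\in H^1(X,\Omega^1_X)$ comes from $H^1(X,N_\FF^\vee)$.

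If $u$ is tangent to $\FF$, the map $u^*N_\FF^\vee\to\Omega^1_{\PP^1}$ is zero. So the image of $\deg u^*N_\FF$ in $H^1(\PP^1,\Omega^1_{\PP^1})=k$ vanishes, which is i). If $q=1$ and $u$ is not tangent, this map is nonzero, so $\deg u^*N_\FF\geq2$. This gives ii).

Finally, for $q=1$ the class $c_1(N_\FF)^2$ comes from $H^2(X,\bigwedge^2N_\FF^\vee)=0$. The trace of a product of $n$ first Chern classes in Hodge cohomology is the image in $k$ of the intersection number. This gives iii).
\end{proof}

\section{Sequences of reductions}\label{sequences}

In this section we set up a compactness argument and prove the numerical lemma that handles line bundles of unbounded degree.

A smooth projective variety $X$ over an algebraically closed field of characteristic $0$ is \emph{of Fano type} if there is an effective $\mathbb{Q}$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. It is \emph{weak Fano} if $-K_X$ is nef and big, and in that case it is of Fano type. We use the following facts about varieties of Fano type, see \cite[Theorems 2.70, 3.3 and 3.7]{km} and \cite{zhang}.
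\begin{itemize}
\item[(F1)] $H^i(X,\OO_X)=0$ for $i>0$, and $\Pic(X)$ is a lattice on which numerical and linear equivalence agree.
\item[(F2)] The cone of curves of $X$ is generated by finitely many rational curves $R_1,\dots,R_l$.
\item[(F3)] A nef line bundle $L$ is semiample. It is the pull-back of an ample line bundle by a morphism $f:X\to Y$, with $Y$ normal and $f_*\OO_X=\OO_Y$, called the \emph{contraction of $L$}. Every line bundle of degree $0$ on the curves contracted by $f$ is a pull-back from $Y$.
\item[(F4)] A general fiber of $f$ is smooth and of Fano type. Hence it is rationally connected and has no nonzero global $1$-forms.
\end{itemize}

\begin{definition}
A sequence $(s_j)$ of geometric points of an integral scheme $S$ is \emph{generic} if every proper closed subset of $S$ contains $s_j$ for only finitely many $j$.
\end{definition}

\begin{remark}\label{spread}
Let $\XX\to S$ be a family whose geometric fibers of characteristic $0$ are of Fano type, and let $s_j$ be geometric points of characteristics $p_j\to\infty$. Choose a minimal closed subset of $S$ containing $s_j$ for infinitely many $j$. After restricting to it and passing to a subsequence, $S$ is integral and $(s_j)$ is generic. Since $p_j\to\infty$, the function field of $S$ has characteristic $0$. We write $X$ for the geometric generic fiber, which is of Fano type, and $X_j$ for the fiber over $s_j$.

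Any finite collection of varieties, morphisms and coherent sheaves over the algebraic closure of the function field extends over an integral scheme $S'$ that is dominant and quasi-finite over $S$. Almost all the $s_j$ lift to $S'$, and the lifts form a generic sequence. We replace $S$ by such an $S'$ whenever needed, and call this \emph{spreading out}. By generic flatness we may also assume that finitely many given direct images commute with base change. Intersection numbers and Chern numbers of objects that have been spread out are the same on $X$ and on $X_j$.
\end{remark}

We keep this notation in the rest of the section.

\begin{lemma}\label{pic}
After spreading out, specialization gives isomorphisms $\Pic(X)\cong\Pic(X_j)$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $S$ is regular, that a basis of $\Pic(X)$ extends to $\XX$, and that $H^1(\OO)=H^2(\OO)=0$ on all fibers. The Picard scheme of $\XX/S$ is then separated and \'etale over $S$, see \cite{kleiman}. Each class in $\Pic(X)$ gives a section, whose image is a connected component. Conversely, every connected component is irreducible and dominates $S$. Its generic point gives a class in $\Pic(X)$, so the component is the image of one of these sections.
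\end{proof}

From now on we regard line bundles on $X_j$ as line bundles on $X$. We also spread out the normalizations $u_i:\PP^1\to X$ of the curves $R_i$, together with the splittings of the bundles $u_i^*T_X$. This gives a constant $c$ such that, on every $X_j$,
\begin{equation}\label{splitting}
u_i^*T_{X_j}\cong\bigoplus_r\OO(b_{ir}),\qquad |b_{ir}|\leq c.
\end{equation}

\begin{lemma}\label{decomposition}
Let $L_j\in\Pic(X)$ satisfy $L_j\cdot R_i\geq-c$ for all $i,j$. After passing to a subsequence,
\[
L_j=L_0+\sum_{i=1}^t n_{ij}A_i,
\]
where $t\geq0$, the line bundles $L_0$ and $A_i$ do not depend on $j$, the $A_i$ are nef and nonzero, and $n_{ij}\to\infty$ for each $i$. If all the $L_j$ are nef, then $L_0$ can be taken to be nef.
\end{lemma}

\begin{proof}
After adding a fixed ample line bundle to all the $L_j$, we may assume that they are nef. By (F1), (F2) and Gordan's lemma, the monoid of nef line bundles is finitely generated. Write each $L_j$ in terms of a set of generators, and pass to a subsequence along which each coefficient is either constant or tends to infinity.
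\end{proof}

The following lemma is applied in characteristic $0$.

\begin{lemma}\label{leading}
Let $g:W\to Z$ be a surjective morphism of projective varieties, with $W$ smooth of dimension $m$, $\dim Z=d$, and general fiber $\Xi$. Let $\EE$ be a vector bundle of rank $m$ on $W$. Let $A_1,\dots,A_t$ be semiample line bundles on $Z$ whose sum $A$ is ample. Suppose that $n_{ij}\to\infty$ for each $i$, and that
\[
\int_W c_m\Big(\EE\otimes g^*\OO\big(\textstyle\sum_i n_{ij}A_i\big)\Big)=0\qquad\text{for all }j.
\]
Then $\int_\Xi c_{m-d}(\EE)=0$.
\end{lemma}

\begin{proof}
For $d=0$ there is nothing to prove. Put $A(n)=\sum n_iA_i$. The Chern number in the statement is the value at $n=(n_{ij})_i$ of the polynomial
\[
\Phi(n)=\sum_{r=0}^d c_{m-r}(\EE)\cdot g^*A(n)^r.
\]
Its part of degree $d$ is $\gamma\cdot A(n)^d$, where $\gamma=\int_\Xi c_{m-d}(\EE)$. The polynomial $A(n)^d$ is nonzero and has nonnegative coefficients.

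Let $n^\alpha$ be a monomial of degree $r<d$ that occurs in $\Phi$. We claim that $\prod A_i^{\alpha_i}\cdot A^{d-r}>0$. Otherwise, $r$ general divisors taken from base point free multiples of the corresponding $A_i$ would meet in a cycle of degree $0$ for $A$. Their intersection would be empty, and the coefficient of $n^\alpha$ would vanish. Expanding $A^{d-r}$, we find a monomial $n^\beta$ that is a proper multiple of $n^\alpha$ and has positive coefficient in $A(n)^d$. As all the variables tend to infinity, $n^\alpha/A(n)^d\to0$ along the sequence. Therefore $\Phi(n)/A(n)^d\to\gamma$, and $\gamma=0$.
\end{proof}

\section{Codimension 1 foliations in large characteristic}

Here we prove the main theorem. The contraction of the normal bundle may have a singular base and singular fibers, so we first show how to move a nowhere vanishing form to a vector bundle of the right rank.

\begin{proposition}\label{descent}
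Let $X$ be of Fano type, let $f:X\to Y$ be the contraction of a nef line bundle, and let $m=\dim Y$. Put $\GG=f_*\Omega^1_X$.
\begin{itemize}
\item[i)] The natural map $\Omega^1_Y\to\GG$ is an isomorphism over the smooth locus $Y^{\mathrm{sm}}$.
\item[ii)] There is a resolution $\mu:\widetilde Y\to Y$, which is an isomorphism over $Y^{\mathrm{sm}}$, such that $\EE=\mu^*\GG/\mathrm{torsion}$ is locally free of rank $m$.
\item[iii)] For every line bundle $B$ on $Y$, a nowhere vanishing section of $\Omega^1_X\otimes f^*B$ induces a nowhere vanishing section of $\EE\otimes\mu^*B$. In the setting of Remark \ref{spread}, after spreading out, the same holds on every $X_j$ for all $B$.
\end{itemize}
\end{proposition}

\begin{proof}
By (F4), the map in i) is an isomorphism over a dense open set. So a local section of $\GG$ is a rational $1$-form $\alpha$ on $Y$ whose pull-back is regular. We must show that $\alpha$ has no pole along a prime divisor $D\subset Y^{\mathrm{sm}}$. Choose a prime divisor of $X$ that dominates $D$. At a general point of it there are formal coordinates in which $D=\{y_1=0\}$ and $f$ is given by $y_1=x_1^r$ and $y_i=x_i$ for $2\leq i\leq m$. For $\alpha=\sum a_i\,dy_i$ we get
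\[
f^*\alpha=r\,x_1^{r-1}\,f^*a_1\,dx_1+\sum_{i\geq2}f^*a_i\,dx_i .
\]
If some $a_i$ has a pole along $D$, then $f^*a_i$ has a pole of order at least $r$, and $f^*\alpha$ is not regular. This proves i).

For ii), take the closure of $Y^{\mathrm{sm}}$ in the Grassmannian of rank $m$ quotients of $\GG$, and resolve its singularities.

For iii), choose a smooth projective variety $\widetilde X$ with a birational morphism $\nu:\widetilde X\to X$ and a surjective morphism $\tilde f:\widetilde X\to\widetilde Y$ such that $\mu\tilde f=f\nu$. The evaluation map $f^*\GG\to\Omega^1_X$ pulls back to a map $\tilde f^*\mu^*\GG\to\nu^*\Omega^1_X$. The target is locally free, so this map factors as
\[
\tilde f^*\mu^*\GG\longrightarrow\tilde f^*\EE\xrightarrow{\ \epsilon\ }\nu^*\Omega^1_X .
\]
By the projection formula, a section $\omega$ of $\Omega^1_X\otimes f^*B$ is a section of $\GG\otimes B$. Let $\sigma$ be its image in $H^0(\widetilde Y,\EE\otimes\mu^*B)$. Then $\epsilon(\tilde f^*\sigma)$ is the pull-back of $\omega$, as a section of the bundle $\nu^*(\Omega^1_X\otimes f^*B)$. If $\omega$ has no zeros then $\sigma$ has none, because $\tilde f$ is surjective.

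The varieties, sheaves and maps used here are finite in number and do not depend on $B$. Once they are spread out, with $f_*\Omega^1$ commuting with base change, the same argument applies on $X_j$.
\end{proof}

\begin{theorem}\label{main}
Let $\XX\to S$ be a family whose geometric fibers of characteristic $0$ are of Fano type. There is a number $p_0$ such that, on every geometric fiber of characteristic $p\geq p_0$, every regular foliation of codimension $1$ is given by a smooth morphism onto $\PP^1$.
\end{theorem}

\begin{proof}
Suppose not. Then there are geometric points $s_j$ of characteristics $p_j\to\infty$ and regular foliations $\FF_j$ of codimension $1$ on $X_j$, none of which is given by such a morphism. We place ourselves in the setting of Section \ref{sequences}. Let $N_j\in\Pic(X)$ be the class of the normal bundle of $\FF_j$, and let $\omega_j$ be the twisted form defining $\FF_j$.

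\medskip\noindent\emph{Step 1. The line bundle $N_j$ is nef on $X$ for large $j$.}
Since $u_i^*N_j$ is a quotient of $u_i^*T_{X_j}$, Equation \eqref{splitting} gives $N_j\cdot R_i\geq-c$. By Lemma \ref{bott} ii), this number is at least $2$ or is divisible by $p_j$. So it is nonnegative once $p_j>c$, and the claim follows from (F2).

By Lemma \ref{decomposition} we may now write
\[
N_j=N_0+\sum_{i=1}^t n_{ij}A_i,\qquad n_{ij}\to\infty,
\]
with $N_0$ and the $A_i$ nef. Put $A=\sum A_i$. Let $g:X\to Z$ be the contraction of $A$, and let $f:X\to Y$ be the contraction of $N_0+A$. Then $g=h\circ f$ for a morphism $h:Y\to Z$. By (F3), each $A_i$ comes from a semiample line bundle on $Z$, and $N_0=f^*B_0$ for some $B_0\in\Pic(Y)$. Put $d=\dim Z$ and $m=\dim Y$, and let $\Xi$ be a general fiber of $g$.

\medskip\noindent\emph{Step 2. We have $m\leq d+1$.}
The line bundle $B_0$ is ample on the fibers of $h$, so $N_0|_\Xi$ has numerical dimension $m-d$. Suppose $m\geq d+2$, and let $H$ be ample on $X$. A product of $d+1$ classes coming from $Z$ is zero, hence
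\[
N_j^2\cdot A^d\cdot H^{n-d-2}=N_0^2\cdot A^d\cdot H^{n-d-2}>0 .
\]
The right side does not depend on $j$. The left side is divisible by $p_j$, by Lemma \ref{bott} iii). This is impossible for large $j$.

\medskip\noindent\emph{Step 3. A Chern number vanishes.}
Apply Proposition \ref{descent} to $f$. The form $\omega_j$ gives a nowhere vanishing section of
\[
\EE\otimes\mu^*B_0\otimes(h\mu)^*\OO\big(\textstyle\sum_i n_{ij}A_i\big)
\]
on the reduction of $\widetilde Y$ at $s_j$. This bundle has rank $m=\dim\widetilde Y$, so its top Chern number is zero. That number can be computed on $\widetilde Y$. By Lemma \ref{leading},
\begin{equation}\label{chern}
\int_\ell c_{m-d}(\EE\otimes\mu^*B_0)=0,
\end{equation}
where $\ell$ is a general fiber of $h\mu:\widetilde Y\to Z$.

\medskip\noindent\emph{Step 4. Conclusion.}
If $m=d$, then $\ell$ is a point and \eqref{chern} reads $1=0$. So $m=d+1$. Since $Y$ is normal, its singular locus has dimension at most $d-1$ and misses a general fiber of $h$. We may thus identify $\ell$ with a general fiber of $h$, which is a smooth connected curve in $Y^{\mathrm{sm}}$. It is the image of the rationally connected variety $\Xi$, so $\ell\cong\PP^1$. By Proposition \ref{descent} i), $c_1(\EE)\cdot\ell=K_Y\cdot\ell=-2$. Setting $e=B_0\cdot\ell$, Equation \eqref{chern} becomes
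\[
m\,e=2 .
\]

The general fibers of $\Xi\to\ell$ are rationally connected by (F4). By the theorem of Graber, Harris and Starr \cite{ghs}, this morphism has a section $u:\PP^1\to\Xi$. Spread out $u$. Then $\deg u^*N_j=e$, so $e\neq1$ by Lemma \ref{bott} ii).

Hence $e=2$, $m=1$ and $d=0$. This means that $Y=\PP^1$, $\GG=\Omega^1_{\PP^1}$ and $N_j=f^*\OO(2)$. So $\omega_j$ is the pull-back of a generator of the trivial bundle $\Omega^1_{\PP^1}(2)$ by the reduction $f_j:X_j\to\PP^1$. As $\omega_j$ has no zeros, $f_j$ is smooth and $\FF_j$ is its relative tangent bundle. This contradicts the choice of $\FF_j$.
\end{proof}

The theorem has a form that does not mention characteristic $0$.

\begin{corollary}\label{degree}
Given $n\geq 2$ and $\delta$, there is a number $p_0(n,\delta)$ with the following property. Let $X$ be a smooth Fano variety of dimension $n$, in characteristic $p\geq p_0(n,\delta)$, that admits a projective embedding of degree at most $\delta$. Then every regular foliation of codimension $1$ on $X$ is given by a smooth morphism onto $\PP^1$.
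\end{corollary}

\begin{proof}
The linear span of $X$ has dimension less than $n+\delta$. Subvarieties of bounded degree in a fixed projective space over $\ZZ$ have finitely many Hilbert polynomials \cite[\S2]{fga}. In the corresponding Hilbert schemes, the smooth connected members with ample anticanonical bundle form an open subscheme of finite type over $\ZZ$. Apply Theorem \ref{main} to the universal family over it.
\end{proof}

\begin{remark}
There are finitely many smooth toric Fano varieties of a given dimension, and finitely many multidegrees of Fano complete intersections of a given dimension in projective spaces, once linear equations are discarded. For these two classes, $p_0$ depends only on the dimension.
\end{remark}

\section{Foliations on threefolds}

In this section we treat foliations by curves on weak Fano threefolds. We use Lemma \ref{leading} to bound their canonical class, and then we appeal to Druel's theorem.

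\begin{theorem}\label{threefolds}
Let $\XX\to S$ be a family of threefolds whose geometric fibers of characteristic $0$ are weak Fano. There is a number $p_0$ such that, on every geometric fiber of characteristic $p\geq p_0$, every regular foliation is given by a smooth morphism.
\end{theorem}

\begin{proof}
By Theorem \ref{main} we only need to consider foliations of rank $1$. Suppose that $\FF_j$ are counterexamples on fibers $X_j$ of characteristics $p_j\to\infty$, and use the setting of Section \ref{sequences}. Let $K_j$ be the class of $\FF_j^\vee$. The inclusion of $\FF_j$ is a nowhere vanishing section $v_j$ of $T_{X_j}\otimes K_j$, so
\[
\int_X c_3(T_X\otimes K_j)=0 .
\]
By \eqref{splitting} we have $K_j\cdot R_i\geq-c$. Write $K_j=K_0+\sum n_{ij}A_i$ as in Lemma \ref{decomposition}. Let $g:X\to Z$ be the contraction of $\sum A_i$, with $d=\dim Z$ and general fiber $\Xi$. Lemma \ref{leading} gives
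\begin{equation}\label{chern3}
\int_\Xi c_{3-d}(T_X\otimes K_0)=0 .
\end{equation}
For $d=3$ this is absurd. For $d=2$ we have $\Xi\cong\PP^1$, and \eqref{chern3} reads $2+3K_0\cdot\Xi=0$, which has no integer solution.

\medskip

Suppose $d=1$. Then $\Xi$ is a weak del Pezzo surface with trivial normal bundle, and we spread it out to surfaces $\Xi_j\subset X_j$. Let $c_1,c_2$ be the Chern classes of $\Xi$, and put $K=K_0|_\Xi=K_j|_\Xi$. Equation \eqref{chern3} reads
\begin{equation}\label{surface}
c_2+2\,c_1\cdot K+3K^2=0 .
\end{equation}

Assume first that $H^0(\Xi,K)=0$. The same holds on $\Xi_j$ for large $j$, so the normal component of $v_j$ along $\Xi_j$ is zero. Thus $v_j$ defines a regular foliation on $\Xi_j$, with normal bundle $K+c_1$. Since it has no zeros,
\[
c_2+c_1\cdot K+K^2=0 .
\]
Together with \eqref{surface} this gives $K^2=c_2$ and $c_1\cdot K=-2c_2$. By Lemma \ref{bott} iii), the integer $(K+c_1)^2=c_1^2-3c_2$ is divisible by all large $p_j$, so it is zero. Noether's formula $c_1^2+c_2=12$ now gives $c_2=3$. Hence $\Xi\cong\PP^2$ and $K^2=3$, which is impossible.

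Assume next that $K$ is effective. We claim that it is nef. If not, there is an irreducible curve $R\subset\Xi$ with $K\cdot R<0$ and $R^2<0$. By adjunction, $R$ is a smooth rational curve and $R^2\in\{-1,-2\}$. Spread it out. The normal bundle of $R$ in $X_j$ is an extension of $\OO$ by $\OO(R^2)$, so it receives no nonzero map from the line bundle $\FF_j|_R$, whose degree is positive. Therefore $\FF_j|_R=T_R$, and the restriction of $N_{\FF_j}$ to $R$ has degree $R^2$. This contradicts Lemma \ref{bott} i) for $p_j>2$, and the claim follows. Now $c_2>0$, $c_1\cdot K\geq0$ and $K^2\geq0$, which contradicts \eqref{surface}.

\medskip

So $d=0$, that is, $K_j=K_0$ for all $j$. After shrinking $S$, the direct image of $T_{\XX/S}\otimes K_0$ is locally free and commutes with base change. The sections without zeros on their fiber form an open subscheme $S'$ of its total space, and the $v_j$ are geometric points of $S'$. Apply Remark \ref{spread} to these points. Over the resulting geometric generic point we obtain a weak Fano threefold in characteristic $0$ with a regular foliation. By \cite[Theorem 1.1]{druel}, this foliation is the relative tangent bundle of a smooth morphism. Spreading out that morphism shows that the same is true of $\FF_j$ for infinitely many $j$, a contradiction.
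\end{proof}

As in Corollary \ref{degree}, it follows that all regular foliations on smooth Fano threefolds with an embedding of degree at most $\delta$ are $p$-closed, once $p$ is large in terms of $\delta$.

\section{Small characteristic}

We now show that the restriction on $p$ cannot be removed, and then describe a class of varieties for which it is not needed. The examples below are higher dimensional relatives of the Riccati foliations on Hirzebruch surfaces found in \cite{fmst}. Raising the dimension of the base makes the total space Fano.

\begin{theorem}\label{examples}
Let $k$ have characteristic $p>0$, and let $q\geq1$ and $m\geq\max(2p,q)$. Let $X$ be the bundle of lines in $\OO\oplus\OO(2p)^{\oplus q}$ over $\PP^m$. Then $X$ is a smooth toric Fano variety of dimension $m+q$. It carries a regular foliation $\FF$ of codimension $q$ such that $\FF$ and the $p$-th powers of its local sections span $T_X$ at a general point. In particular $\FF$ is not $p$-closed, and all its rational first integrals are $p$-th powers.
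\end{theorem}

\begin{proof}
The variety $X$ is the union of the total space of $\OO(2p)^{\oplus q}$, with fiber coordinates $t_1,\dots,t_q$, and a divisor $D$ at infinity. Let $H$ be the pull-back of the hyperplane class and let $\xi=D+2pH$, which is the class of the closure of $\{t_i=0\}$. The classes $H$ and $\xi$ are base point free and form a basis of $\Pic(X)$. Therefore
\[
-K_X=(m+1)H+D+q\,\xi=(m+1-2p)H+(q+1)\,\xi
\]
is ample.

For $i=1,\dots,q$, consider the sections
\[
\eta_i=(x_0x_i)^{p-1}(x_0\,dx_i-x_i\,dx_0)\in H^0(\PP^m,\Omega^1_{\PP^m}(2p)).
\]
On the chart $U_a=\{x_a\neq0\}$, put $t_i^a=t_i/x_a^{2p}$ and $\eta_i^a=\eta_i/x_a^{2p}$. The form $\eta_i^a$ is the product of $d\log(x_i/x_0)$ and a $p$-th power, so it is closed. The transition function $(x_b/x_a)^{2p}$ is also a $p$-th power, so
\[
dt^a_i+\eta^a_i=(x_b/x_a)^{2p}\,(dt^b_i+\eta^b_i).
\]
Hence these closed forms define an involutive distribution on $X\setminus D$. Over $U_a$ it is spanned by the lifts
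\[
v-\sum_i\eta^a_i(v)\,\frac{\partial}{\partial t^a_i}
\]
of the vector fields $v$ on $U_a$. The translations $\partial/\partial t_i^a$ are regular on $\PP^q$. So the lifts are regular on $U_a\times\PP^q$, and they span a complement to the tangent bundle of the fibers. We obtain a regular foliation $\FF$ of codimension $q$ on $X$.

On the chart $x_0=1$ we have $\eta_i=x_i^{p-1}dx_i$, so $\FF$ contains $v_i=\partial/\partial x_i-x_i^{p-1}\,\partial/\partial t_i$. The derivation $v_i^p$ kills all the coordinates except $t_i$, and
\[
v_i^p(t_i)=-\frac{\partial^{p-1}}{\partial x_i^{p-1}}\,x_i^{p-1}=-(p-1)!=1 .
\]
Thus $v_i^p=\partial/\partial t_i$, and these vector fields span $T_X$ together with $\FF$ on a dense open set. A rational first integral is then killed by every derivation, so it is a $p$-th power.
\end{proof}

\begin{remark}
Taking $q=1$ and $m=n-1$, we see that a bound $p_0$ valid for all toric Fano varieties of dimension $n$ must exceed every prime $p\leq(n-1)/2$.
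\end{remark}

\begin{proposition}\label{flags}
Let $X=G/P$, where $G$ is a semisimple group in characteristic $p>0$ and $P$ is a reduced parabolic subgroup. Every regular foliation of codimension $1$ on $X$ is $p$-closed. It is either given by a projection $X\to\PP^1$, or else $p=2$ and it is the pull-back of the kernel of $dQ$, for a quadratic form $Q$, by a projection $X\to\PP^m$ with $m$ odd.
\end{proposition}

\begin{proof}
Let $\omega\in H^0(X,\Omega^1_X\otimes N)$ define the foliation. Contracting $\omega$ with global vector fields shows that $N$ is effective, hence nef. So $N$ is the pull-back of an ample line bundle $B$ by a projection $X\to Y=G/P'$. This projection is smooth and its fibers have no global $1$-forms. Therefore $\omega$ descends to a nowhere vanishing integrable section of $\Omega^1_Y\otimes B$, and $m=\dim Y\geq 1$.

By Lemma \ref{bott} ii), $N$ does not have degree $1$ on any Schubert line. Hence $B=2L+B'$, where $L$ is the very ample line bundle of degree $1$ on all the Schubert lines of $Y$, and $B'$ is globally generated. The bundle $\Omega^1_Y(2L)$ and the bundle of first jets $J^1L$ are globally generated. Using $c(J^1L)=c(\Omega^1_Y(L))(1+L)$, we get
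\[
0=c_m(\Omega^1_Y\otimes B)\geq c_m(\Omega^1_Y(2L))=\sum_{0\leq 2i\leq m}c_{m-2i}(J^1L)\cdot L^{2i},
\]
and every term of the last sum is nonnegative. If $m$ is even, the last term is $L^m>0$. So $m$ is odd, and the last term is $2g-2+2L^m$, where $g$ is the genus of a smooth curve section. It vanishes only if $L^m=1$, that is, only if $Y=\PP^m$. On $\PP^m$ the bundle $\Omega^1(s)$ is ample for $s>2$, so $B=\OO(2)$.

If $m=1$ we are done. If $m\geq3$, Lemma \ref{bott} iii) shows that $p$ divides $4$. Then $\omega=\sum_{i<j}a_{ij}(x_i\,dx_j-x_j\,dx_i)$ equals $dQ$ for $Q=\sum_{i<j}a_{ij}x_ix_j$. Locally the foliation is the kernel of an exact form, so it is $2$-closed.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{main} and \ref{threefolds} use that the foliation is described by a nowhere vanishing section of a bundle whose rank equals the dimension. For a foliation of rank $1$ in dimension at least $4$ this is still so, but we cannot exclude that the Chern number given by Lemma \ref{leading} vanishes. In the intermediate ranks, the higher Chern classes of the foliation are further unknowns. We are left with the following problem.

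\medskip

\textbf{Question:} On a bounded family of Fano varieties, is the degree of a regular foliation of arbitrary rank bounded independently of $p$? By the last paragraph of the proof of Theorem \ref{threefolds}, applied to twisted forms, a positive answer would extend that theorem to all dimensions.
\end{remark}

\end{document}
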